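\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\bnu}{\bar{\nu}}
\newcommand{\ti}{\tilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
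\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Prescribed Gauss curvature on convex barriers]{Prescribing the Gauss curvature of convex hypersurfaces with free or capillary boundary on convex barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex hypersurfaces of prescribed Gauss curvature in $\R^{n+1}$ which meet a closed, positively curved barrier at a given angle. For every such barrier, every acute angle and every even $n$, we prove that any smooth function of position and normal, lying between two positive constants, is the Gauss curvature of such a hypersurface. In $\R^3$ the right angle is allowed too, so every such barrier supports free boundary disks of every positive constant Gauss curvature. Unlike in the classical and the half-space Minkowski problems, no balancing condition is needed. For odd $n$ the statement fails, but it is restored by one reflection symmetry. The curvature estimate rests on a perturbation of the second fundamental form, which Hirsch and Li used to treat non-umbilic barriers in mean curvature flow.
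\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

The construction of convex hypersurfaces with given Gauss curvature has shaped much of the theory of fully nonlinear elliptic equations. The model case is the Minkowski problem, where the curvature is a function of the normal; see Pogorelov \cite{Pogorelov} and Cheng--Yau \cite{Cheng-Yau}. More general curvature functions were treated, for example, by Guan--Guan \cite{Guan-Guan} and Rosenberg--Smith \cite{Rosenberg-Smith}. These results concern closed hypersurfaces. Far less is known when there is a boundary which may slide along a barrier.

For the mean curvature, this problem has a well developed variational theory. Gr\"uter--Jost \cite{Gruter-Jost} found an embedded free boundary minimal disk in every smooth strictly convex body in $\R^3$. Struwe \cite{Struwe} obtained branched free boundary disks of constant mean curvature for almost every value in a certain range. For convex barriers, Cheng \cite{Cheng} obtained every positive value below the mean curvature of the barrier. Other contact angles were treated by Li--Zhou--Zhu \cite{Li-Zhou-Zhu}.

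For the Gauss curvature, the existing results need either a graph structure or an umbilic barrier. Neumann and oblique problems for graphs over a fixed domain were solved by Lions--Trudinger--Urbas \cite{LTU} and Urbas \cite{Urbas}, with parabolic versions in \cite{Schnurer-Schwetlick,Xiao}. When the barrier is a hyperplane, Mei--Wang--Weng \cite{MWW} solved the capillary Minkowski problem for angles up to $\pi/2$, under a necessary balancing condition (see also \cite{Mei-Weng}). When the barrier is a sphere, there are rigidity theorems by Ghomi--Xiong \cite{Ghomi-Xiong} and Wang--Xia \cite{Wang-Xia}, and the Gauss curvature flow was recently studied by Luo--Wei--Zhou \cite{Luo-Wei-Zhou}. This leaves the question of whether the Minkowski problem, or the Gauss curvature analogue of Struwe's problem, can be solved on a general convex barrier. To our knowledge this has been open even for constant curvature in $\R^3$. Our main result gives the following answer. A \emph{cap} is a smooth, embedded, strictly convex disk which meets the barrier at the angle $\theta$ and bounds a convex body together with a piece of it (see Definition \ref{D:cap}).

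\begin{theorem}
\label{T:main}
Let $n\geq 2$ and let $\Omega\subset\R^{n+1}$ be a bounded domain whose boundary $S$ is smooth and has positive principal curvatures. Let $f$ be a smooth function on $\R^{n+1}\times\Sp^n$ with $0<\inf f\leq\sup f<\infty$, and assume that
\begin{equation}
\label{A:angle}
0<\theta<\tfrac{\pi}{2},\qquad\text{or}\qquad \theta=\tfrac{\pi}{2}\ \text{ and }\ n=2.
\end{equation}
If $n$ is odd, assume also that $\Omega$ and $f$ are invariant under the reflection in some hyperplane. Then there is a cap $\Sigma$ with contact angle $\theta$ on $S$ whose Gauss curvature satisfies
\begin{equation}
\label{E:main}
K=f(x,\nu).
\end{equation}
If the outward normal $N$ and the Gauss curvature $K_S$ of $S$ satisfy
\begin{equation}
\label{A:inside}
f(p,N(p))<K_S(p)\qquad\text{for all }p\in S,
\end{equation}
then $\Sigma$ can be chosen with $\Sigma\setminus\partial\Sigma\subset\Omega$. In both statements there are at least two solutions if all solutions are nondegenerate.
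\end{theorem}

\begin{corollary}
Let $\Omega\subset\R^3$ be as above. For every $k>0$ there is an embedded convex disk of constant Gauss curvature $k$ which meets $S$ orthogonally along its boundary. For $k<\min K_S$ there is such a disk which is properly embedded in $\overline\Omega$.
\end{corollary}

The additional hypothesis in odd dimensions cannot be dropped.

\begin{theorem}
\label{T:odd}
Let $n\geq3$ be odd, let $0<\theta\leq\pi/2$ and let $\Omega$ be the unit ball. There are functions $f$, arbitrarily close to $1$ in every $C^k$ norm, for which no cap satisfies \eqref{E:main}.
\end{theorem}

\begin{remark}
Taking $f=f(\nu)$ in Theorem \ref{T:main} solves the Minkowski problem on $S$, for even $n$, with no condition on $f$ besides positivity. On a hyperplane, the translation invariance forces $n$ integral conditions \cite{MWW}. On a closed barrier the position of the cap provides $n$ additional parameters, and we show that the signed number of solutions is $\pm2$ for even $n$. This is the Euler characteristic of $S$, up to sign.
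\end{remark}

\begin{remark}
As in \cite{Struwe} and \cite{Hirsch-Li}, the hypersurface lies on the inner side of $S$ near its boundary, but it is allowed to cross $S$ elsewhere. Condition \eqref{A:inside} is the counterpart of the curvature condition in \cite{Cheng}.
\end{remark}

Let us describe the proof. The main step is an a priori bound for the largest principal curvature. If its maximum lies on the boundary, one has to differentiate the second fundamental form $h$ along the conormal $\mu$. On an umbilic barrier, $\mu$ is a principal direction. On any other barrier $h$ has cross terms $h(X,\mu)$, and their conormal derivatives are not determined by the boundary condition. Hirsch and Li \cite{Hirsch-Li} met this difficulty for the mean curvature flow. Building on \cite{Huisken-Sinestrari,Edelen}, they added to $h$ a tensor, made from the barrier and the normal $\nu$, which cancels the cross terms and does not disturb the conormal derivatives of the diagonal terms. We use their idea for the equation \eqref{E:main} and a general angle. A related correction of the Hessian of a graph appears already in \cite{LTU}.

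The perturbed form splits along the boundary, so its largest eigenvalue belongs either to a tangential direction or to $\mu$. The second case is handled by a barrier argument, which gives a bound that is sublinear in the global maximum of the curvature, as in \cite{JTX}; compare also \cite{Ma-Qiu}. In the first case the boundary term has a good sign if $\theta$ is acute. If $\theta=\pi/2$ it has no sign, and we create one with a tilted affine cutoff function. In the interior we use Pogorelov's computation, where the errors from the perturbation must be measured against coefficients that are not uniformly elliptic. Existence then follows from a degree argument in the spirit of \cite{White,Rosenberg-Smith,MNS}. To compute the degree, we exhibit a function $f$ on the ball for which all solutions can be found. The same computation proves Theorem \ref{T:odd}.

We do not settle the case $\theta=\pi/2$ for $n\geq3$, nor obtuse angles. For the right angle, the restriction $n=2$ enters in the lower bound for the area and in the construction of the cutoff, which uses Alexandrov's strict convexity theorem for surfaces. For obtuse angles the leading boundary term in Lemma \ref{L:boundary} has the wrong sign.

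The paper is arranged as follows. Section \ref{S:prelim} contains the basic identities and bounds the size of a cap. In Section \ref{S:perturbed} we introduce the perturbed second fundamental form. The curvature in the conormal direction is estimated in Section \ref{S:normal}, and the full curvature in Section \ref{S:curvature}. Section \ref{S:ball} solves the model problem in the ball and proves Theorem \ref{T:odd}. In Section \ref{S:degree} we define the degree and prove Theorem \ref{T:main}.

\section{Preliminary results}
\label{S:prelim}

We write $D$ for the Euclidean derivative, and $\nabla$ and $(\cdot)^\top$ for the connection and the tangential projection on a hypersurface $\Sigma$. Its second fundamental form is $h(X,Y)=\ip{D_X\nu}{Y}$, which we also regard as an endomorphism.

\subsection{The barrier}
Let $A_S(X,Y)=\ip{D_XN}{Y}>0$ be the second fundamental form of $S$, and let $d=\dist(\cdot,S)$ on $\overline\Omega$. Fix $\delta_S\in(0,1/8)$ such that $d$ is smooth on the collar $\{d\leq2\delta_S\}$. At the point $p-tN(p)$ of the collar we have $d=t$ and $Dd=-N(p)$. The function $\zeta:=d-d^2$ satisfies
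\begin{equation}
\label{E:zeta}
D^2\zeta=(1-2d)D^2d-2\,Dd\otimes Dd\leq-cI
\end{equation}
on the collar, for some $c>0$.

\begin{notation}
The letters $c$ and $C$ denote positive constants which depend only on $n$, $\theta$, $\Omega$ and $f$. They can be chosen uniformly when $(\Omega,f)$ varies in a smoothly compact family with common bounds for $\inf f$ and $\sup f$. We write $a=O(b)$ if $|a|\leq C|b|$.
\end{notation}

\subsection{Caps}

\begin{definition}
\label{D:cap}
A smooth embedded closed $n$-disk $\Sigma\subset\R^{n+1}$ is a \emph{cap with contact angle $\theta$ on $S$} if there are a smooth closed disk $F\subset S$ and a convex body $\hS$ such that
\begin{itemize}
\item[(i)] $\partial\hS=\Sigma\cup F$ and $\Sigma\cap F=\partial\Sigma=\partial F$;
\item[(ii)] the outward normal of $\hS$ along $F$ is $N$;
\item[(iii)] $h>0$ with respect to the outward normal $\nu$ of $\Sigma$, and $\ip{\nu}{N}=-\cos\theta$ along $\partial\Sigma$.
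\end{itemize}
\end{definition}

Since $\Sigma$ and $F$ are positively curved, $\partial\hS$ contains no segment. A hypersurface which is $C^2$-close to a cap, has its boundary on $S$ and satisfies the angle condition is again a cap. Indeed, it bounds a locally convex, hence convex, body together with a disk in $S$.

Let $\mu$ be the outward conormal of $\partial\Sigma$ in $\Sigma$, and $\bnu$ the outward conormal of $\partial F$ in $F$. Then
\begin{equation}
\label{E:frames}
N=\sin\theta\,\mu-\cos\theta\,\nu,\qquad \bnu=\cos\theta\,\mu+\sin\theta\,\nu,\qquad \nu=\sin\theta\,\bnu-\cos\theta\,N .
\end{equation}
We abbreviate $h_{\mu\mu}=h(\mu,\mu)$.

\begin{lemma}
\label{L:boundary}
For $X\in T\partial\Sigma$ we have
\begin{equation}
\label{E:cross}
h(X,\mu)=-A_S(X,\bnu).
\end{equation}
If $X$ is a unit eigenvector of $h|_{T\partial\Sigma}$ for the largest eigenvalue $\lambda$, then
\begin{equation}
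\label{E:N-h}
\nabla_\mu h(X,X)=\cot\theta\,\lambda\,(h_{\mu\mu}-\lambda)+O(1+\lambda+h_{\mu\mu}).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\ip{\nu}{N}=-\cos\theta$ along $X$ and using \eqref{E:frames} gives \eqref{E:cross}. Let $k$ and $\bar k$ be the second fundamental forms of $\partial\Sigma$ in $\Sigma$ and in $S$. By \eqref{E:frames},
\[
\sin\theta\,k=A_S+\cos\theta\,h,\qquad \sin\theta\,\bar k=\cos\theta\,A_S+h\qquad\text{on }T\partial\Sigma .
\]
Extend $X$ along $\partial\Sigma$ so that it is parallel in $\partial\Sigma$ at the given point. The Codazzi equation yields
\[
\nabla_\mu h(X,X)=X\big(h(X,\mu)\big)+k(X,X)\,h_{\mu\mu}-h(kX,X).
\]
By \eqref{E:cross}, the first term is $O(1+|\bar k|)=O(1+\lambda)$. The remaining two terms add up to $k(X,X)(h_{\mu\mu}-\lambda)$, and $k(X,X)=\cot\theta\,\lambda+O(1)$.
\end{proof}

Suppose now that $\Sigma$ solves \eqref{E:main}. Let $h^{ij}$ be the inverse of $h$, and put
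\[
H=\Tr h,\qquad T=\Tr h^{-1},\qquad |\omega|_h^2=h^{ij}\omega_i\omega_j
\]
for a $1$-form $\omega$. Note that $H,T\geq c$, because $K$ lies between positive constants. Let $V$ be the gradient of $\log f$ with respect to the variable $\nu\in\Sp^n$. It is a tangent vector field on $\Sigma$, and we define
\[
\cL=h^{ij}\nabla_i\nabla_j-\ip{V}{\nabla\,\cdot\,}.
\]
The Codazzi equation gives $h^{ij}\nabla_i\nabla_j\nu=\nabla\log K-H\nu$, and \eqref{E:main} gives $\nabla\log K=(D_x\log f)^\top+hV$. Therefore
\begin{equation}
\label{E:Lx}
\cL x=-n\nu-V,\qquad \cL\nu=(D_x\log f)^\top-H\nu .
\end{equation}

Consider a variation of $\Sigma$ with normal speed $\varphi$ which keeps $\partial\Sigma$ on $S$. Modulo $T\partial\Sigma$, the boundary then moves with velocity $\varphi\bnu/\sin\theta$. The standard variation formulas show that $\log K-\log f$ and $-\ip{\nu}{N}/\sin\theta$ change at the rates given by the two components of
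\begin{equation}
\label{E:Jacobi}
\cJ\varphi:=\Big(-\cL\varphi-\big(H+\ip{D_x\log f}{\nu}\big)\varphi,\ \ \nabla_\mu\varphi-q\varphi\Big),
\end{equation}
where $q=\cot\theta\,h_{\mu\mu}+A_S(\bnu,\bnu)/\sin\theta$. We call $\Sigma$ \emph{nondegenerate} if $\ker\cJ=0$.

\subsection{The size of a cap}

\begin{lemma}
\label{L:nearest}
Let $\Sigma$ be a cap with $0<\theta\leq\pi/2$ and let $y\in\hS\setminus F$. Every point $p\in F$ nearest to $y$ lies in the interior of $F$, and $y=p-|y-p|N(p)$.
\end{lemma}

\begin{proof}
Convexity gives $\ip{y-p}{N(p)}\leq0$. If $p\in\partial F$, then $\ip{y-p}{\bnu}\geq0$ by minimality, and so $\ip{y-p}{\nu(p)}\geq0$ by \eqref{E:frames}. This is impossible, since $\partial\hS$ contains no segment. Hence $p$ is an interior point of $F$, and $y-p$ is normal to $S$ at $p$.
\end{proof}

\begin{proposition}
\label{P:size}
Assume \eqref{A:angle}. If a cap solves \eqref{E:main}, then $\diam\hS\leq C$ and $\hS$ contains a ball of radius $r\geq c$.
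\end{proposition}

\begin{proof}
The Gauss map is injective on $\partial\hS\setminus\partial\Sigma$, and the Gauss curvature is at least $c$ there. Hence the surface area measure $\mathcal S$ of $\hS$ on $\Sp^n$ satisfies
\begin{equation}
\label{E:measure}
\mathcal S\leq C\,\mathrm{vol}_{\Sp^n}.
\end{equation}

\textit{Claim: $|\partial\hS|\geq c$.} Choose $\epsilon>0$ so that $N$ turns by less than $\theta/4$ on subsets of $S$ of diameter at most $\epsilon$. Suppose first that $\diam F\leq\epsilon$, and fix $p_0\in F$. Every outward normal of $\hS$ at a point $p\in F$ makes an angle of at most $\pi-\theta$ with $N(p)$. So all directions within $\theta/2$ of $-N(p_0)$ are normals of $\Sigma$. Thus $\int_\Sigma K\geq c$ and $|\Sigma|\geq c$.

Now let $p_1,p_2\in F$ satisfy $|p_1-p_2|>\epsilon$. If $n=2$, pick $p_3\in F$ with $|p_3-p_1|=\epsilon/2$. No three points of $S$ are collinear, so by compactness the triangle $p_1p_2p_3\subset\hS$ has area at least $c$. The claim follows in this case.

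If $\theta<\pi/2$, let $y$ be the midpoint of $p_1$ and $p_2$, so that $d(y)\geq c$. For $x\in S$, let $v(x)$ be the part of $y-x$ tangent to $S$. For $x\in\partial F$ we have $\ip{y-x}{\nu}\leq0$ and $\ip{x-y}{N}\geq d(y)$, whence $|v(x)|\geq d(y)\cot\theta\geq c$. But $v$ is uniformly Lipschitz, and it vanishes at a point of $F$ by Lemma \ref{L:nearest}. So $F$ contains a geodesic ball of radius $c$. This proves the claim.

The rest is the argument of Cheng--Yau \cite{Cheng-Yau}. By the claim and \eqref{E:measure}, the projection of $\hS$ along any unit vector $e$ has volume $\frac12\int|\ip{\nu}{e}|\,d\mathcal S\geq c$. In particular $\diam\hS\geq c$. Taking $e$ along a diameter, we get $|\hS|\geq c\diam\hS$. On the other hand, $|\partial\hS|\leq C$, and so $|\hS|\leq C$ by the isoperimetric inequality. Finally, the inradius is at least $|\hS|/|\partial\hS|$.
\end{proof}

\begin{convention}
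\label{C:origin}
In Sections \ref{S:perturbed}--\ref{S:curvature} we assume \eqref{A:angle}, and $\Sigma$ is a cap solving \eqref{E:main}. We translate so that $B_r(0)\subset\hS$, and we put $u=\ip{x}{\nu}\geq r$. By Proposition \ref{P:size}, $x$ and the derivatives of $\log f$ are bounded along $\Sigma$. We write $\lambda_{\max}$ for the largest principal curvature and $M=\max_\Sigma\lambda_{\max}$.
\end{convention}

From \eqref{E:Lx} we obtain
\begin{equation}
\label{E:Lu}
\nabla u=hx^\top,\qquad \cL u=-Hu+O(1),\qquad \cL\,\tfrac12|x|^2=T+O(1).
\end{equation}

\section{Perturbed second fundamental form}
\label{S:perturbed}

\subsection{The perturbation tensor}
Extend $N$ to a smooth compactly supported vector field on $\R^{n+1}$. Extend $A_S$ to a smooth compactly supported symmetric tensor on $\R^{n+1}$ with $A_S(N,\cdot)=0$ along $S$.

\begin{definition}
For $X,Y\in T\Sigma$, let
\[
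P(X,Y):=\frac{A_S(X,\nu)\ip{Y}{N}+A_S(Y,\nu)\ip{X}{N}}{\sin^2\theta},\qquad \ti h:=h+P .
\]
\end{definition}

For $\theta=\pi/2$, this agrees along $\partial\Sigma$ with the tensors of \cite{Edelen} and \cite{Hirsch-Li}. The next lemma is the form in which we need the two boundary properties isolated in \cite[Section 3]{Hirsch-Li}.

\begin{lemma}
\label{L:split}
We have $P=O(1)$ on $\Sigma$. For unit vectors $X,Y\in T\partial\Sigma$,
\[
\ti h(X,\mu)=0,\qquad \ti h(X,Y)=h(X,Y),\qquad \nabla_\mu P(X,X)=O(1).
\]
\end{lemma}

\begin{proof}
By \eqref{E:frames} we have $\ip{X}{N}=0$, $\ip{\mu}{N}=\sin\theta$ and $A_S(X,\nu)=\sin\theta\,A_S(X,\bnu)$. So $P(X,Y)=0$, and $P(X,\mu)=-h(X,\mu)$ by \eqref{E:cross}. Extend $X$ by parallel transport along the geodesic normal to $\partial\Sigma$. Since $\ip{X}{N}=0$ at the boundary, only the derivative of this factor contributes to $\nabla_\mu P(X,X)$. That derivative is $\ip{X}{D_\mu N}-h(X,\mu)\ip{\nu}{N}$, which is $O(1)$ by \eqref{E:cross}.
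\end{proof}

\subsection{A differential inequality}
Fix an interior point $x_1\in\Sigma$ and a unit eigenvector $\xi$ for the largest eigenvalue of $\ti h$ at $x_1$. Extend $\xi$ by parallel transport along radial geodesics, so that $\nabla\xi=0$ and $h^{ij}\nabla_i\nabla_j\xi=0$ at $x_1$. Put $\phi=\ti h(\xi,\xi)$ and $m=h(\xi,\xi)$. For a $1$-form $\omega$ at $x_1$, let
\[
\cQ(\omega):=|\omega|_h^2-\frac{\omega(\xi)^2}{m}.
\]
This is a quadratic form with $0\leq\cQ(\omega)\leq|\omega|_h^2$.

\begin{proposition}
\label{P:interior}
There is a constant $C_0\geq1$ such that if $\phi(x_1)\geq C_0$, then $Z:=\nabla\log\phi$ satisfies, at $x_1$,
\[
\cL\log\phi\geq\cQ(Z)-CH-\frac{C}{\phi}\big(T+|Z|_h^2\big).
\]
\end{proposition}

\begin{proof}
For $C_0$ large we have $m=\phi+O(1)$ and $\phi/2\leq H\leq C\phi$. Contracting Simons' identity with $h^{ij}$ gives
\[
h^{ij}\nabla_i\nabla_jh(\xi,\xi)=\nabla_\xi\nabla_\xi\log K+\Xi+n|h\xi|^2-Hm,
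\]
where $\Xi=h^{ia}h^{jb}\nabla_\xi h_{ij}\nabla_\xi h_{ab}$. Let $Y=\nabla h(\xi,\xi)$. By \eqref{E:main} and the Codazzi equation, $\nabla_\xi\nabla_\xi\log K=\ip{V}{Y}+O(H^2)$. Hence
\begin{equation}
\label{E:Lm}
\cL m\geq\Xi-CH^2 .
\end{equation}
Choose an $h$-orthonormal basis $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_1=\xi/\sqrt m$. Then $\Xi=\sum_{i,j}\nabla_\xi h(\epsilon_i,\epsilon_j)^2$ and $\nabla_\xi h(\epsilon_1,\epsilon_j)=Y(\epsilon_j)/\sqrt m$. Keeping the first row and column, we find
\begin{equation}
\label{E:Xi}
m\,\Xi\geq Y(\epsilon_1)^2+2\sum_{j>1}Y(\epsilon_j)^2=|Y|_h^2+\cQ(Y).
\end{equation}

Next, $P(\xi,\xi)$ is a fixed smooth function of $(x,\nu,\xi)$. In an orthonormal frame at $x_1$, the derivatives of these three vectors along $e_i$ are $e_i$, $he_i$ and $-h(e_i,\xi)\nu$. Applying $h^{ij}\nabla_i\nabla_j$ to them gives
\[
-n\nu,\qquad \nabla\log K-H\nu,\qquad -(\nabla_\xi\log K)\nu-h\xi,
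\]
all of which are $O(H)$. So $E:=\nabla(P(\xi,\xi))$ has the form $a+hb$ with bounded vectors $a$ and $b$, and the chain rule yields
\begin{equation}
\label{E:LP}
|E|_h^2\leq C(H+T),\qquad \cL(P(\xi,\xi))=O(H+T).
\end{equation}

We have $Y=\phi Z-E$. The nonnegative quadratic form $R=|\cdot|_h^2+\cQ$ satisfies $R(Y)\geq(1-\phi^{-1})\phi^2R(Z)-\phi R(E)$. With \eqref{E:Xi} and \eqref{E:LP} this gives
\[
\frac{\Xi}{\phi}\geq|Z|_h^2+\cQ(Z)-\frac{C}{\phi}\big(|Z|_h^2+H+T\big).
\]
The proposition now follows from \eqref{E:Lm}, \eqref{E:LP} and $\cL\log\phi=\cL\phi/\phi-|Z|_h^2$.
\end{proof}

\section{Estimate for the curvature in the conormal direction}
\label{S:normal}

In this section we bound $h_{\mu\mu}$ by comparing the angle between $\Sigma$ and the parallel hypersurfaces of $S$ with the distance to $S$. The bound is independent of $M$ when $\theta=\pi/2$.

\begin{proposition}
\label{P:normal}
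Along $\partial\Sigma$ we have $h_{\mu\mu}\leq C(1+M\cos\theta)^{\frac{n-1}{n}}$.
\end{proposition}

\begin{proof}
Let $\delta=\min\{\delta_S,r\}$ and $U=\{x\in\Sigma:\dist(x,F)\leq\delta\}$. By Lemma \ref{L:nearest}, $U$ lies in the collar and $d=\dist(\cdot,F)$ on $U$. In particular, $d$ vanishes on $U$ exactly along $\partial\Sigma$. Put
\[
w=\ip{\nu}{Dd},\qquad W=w-\cos\theta ,
\]
so that $W=0$ along $\partial\Sigma$. For $x=p-dN(p)\in U$ with $p\in F$, we have $\ip{x}{\nu}\geq r$ and $\ip{x}{N(p)}\geq r-d\geq0$. Thus $\ip{x}{\nu-Dd}\geq r$, which implies
\begin{equation}
\label{E:w}
w\leq1-c\qquad\text{on }U.
\end{equation}
From \eqref{E:zeta} and \eqref{E:Lx} we also obtain
\begin{equation}
\label{E:LW}
\nabla W=h\nabla d+O(1),\qquad \cL W=-Hw+O(T),\qquad \cL\zeta\leq-cT+C .
\end{equation}

\textit{Claim: $W\leq\Lambda u\zeta$ on $U$, for $\Lambda=C_1(1+M\cos\theta)^{\frac{n-1}{n}}$ with $C_1$ large.}

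For $C_1$ large, $W/u-\Lambda\zeta$ is negative where $d=\delta$, and it vanishes on $\partial\Sigma$. If the claim fails, this function has a maximum $\Gamma>0$ at an interior point $x_1$ of $U$. Then
\[
\Psi:=W-(\Gamma+\Lambda\zeta)u
\]
attains the maximum value $0$ at $x_1$. At this point $\Gamma+\Lambda\zeta=W/u=O(1)$ and $w>0$. The condition $\nabla\Psi=0$ reads
\[
\Lambda u\nabla\zeta=h\Big(\nabla d-\frac{W}{u}\,x^\top\Big)+O(1).
\]
By \eqref{E:w}, $|\nabla\zeta|=(1-2d)\sqrt{1-w^2}\geq c$. Hence $\lambda_{\max}(x_1)\geq c\Lambda$. Since $K\leq C$, the smallest principal curvature at $x_1$ is at most $C\Lambda^{-1/(n-1)}$, and so
\[
T(x_1)\geq c\Lambda^{\frac1{n-1}}.
\]
Now $h^{ij}\nabla_iu\nabla_j\zeta=\ip{x^\top}{\nabla\zeta}=O(1)$. Therefore \eqref{E:Lu} and \eqref{E:LW} give, at $x_1$ and for $C_1$ large,
\begin{align*}
0\geq\cL\Psi&\geq-Hw+HW+\Lambda(cT-C)-CT\\
&\geq-nM\cos\theta+c\Lambda^{\frac{n}{n-1}}>0 .
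\end{align*}
This contradiction proves the claim.

Equality holds in the claim along $\partial\Sigma$, where $\nabla d=\nabla\zeta=-\sin\theta\,\mu$. Hence
\[
0\leq\nabla_\mu(W-\Lambda u\zeta)=\sin\theta\,(\Lambda u-h_{\mu\mu})+O(1),
\]
which is the desired bound.
\end{proof}

\section{Curvature estimate and compactness}
\label{S:curvature}

We first prove an estimate of Pogorelov type which holds up to the boundary. The support function is used as in \cite{Guan-Guan}, to absorb the dependence of $f$ on $\nu$.

\begin{proposition}
\label{P:Pogorelov}
If $\theta<\pi/2$, let $\eta\equiv1$. If $\theta=\pi/2$, let $\eta$ be an affine function such that $|D\eta|\leq2$, $\eta\leq C$ on $\Sigma$, and
\begin{equation}
\label{E:eta}
\ip{D\eta}{N}\leq-c\qquad\text{on }\partial\Sigma\cap\{\eta>0\}.
\end{equation}
Then there is $\beta\leq C$ such that
\[
\lambda_{\max}\,\eta^\beta\leq C\big(1+\max_{\partial\Sigma}h_{\mu\mu}\big)\qquad\text{on }\Sigma\cap\{\eta>0\}.
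\]
\end{proposition}

\begin{proof}
Let $\ti\lambda=\lambda_{\max}+O(1)$ be the largest eigenvalue of $\ti h$. For constants $\alpha\geq1$ and $\beta\geq3$, consider
\[
G=\ti\lambda\,\eta_+^\beta\exp\big(\tfrac12|x|^2-\alpha u\big).
\]
We will choose $\alpha$ first and then $\beta$. It suffices to bound $G$ at a point $x_1$ where it attains a positive maximum, and we may assume $\ti\lambda(x_1)\geq C_0$. Let $\xi$ be a corresponding unit eigenvector, extended by radial parallel transport, and let $\phi=\ti h(\xi,\xi)$. Then $G$ still has a local maximum at $x_1$ if $\ti\lambda$ is replaced by $\phi$. Until $\alpha$ and $\beta$ are fixed, $C$ does not depend on them.

Suppose first that $x_1$ is an interior point. There we have
\begin{equation}
\label{E:critical}
Z=\nabla\log\phi=\alpha\nabla u-x^\top-\beta\nabla\log\eta .
\end{equation}
Note that $|\nabla u|_h^2\leq CH\leq C\phi$, $|x^\top|_h^2\leq CT$ and $|\nabla\eta|_h^2\leq CT$. Hence
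\[
\frac{|Z|_h^2}{\phi}\leq C\alpha^2+\frac{C\beta^2T}{\eta^2\phi}.
\]
By \eqref{E:Lx} we have $\cL\eta=O(1)$. The definition of $\cQ$ and \eqref{E:critical} therefore give
\begin{align*}
\beta\cL\log\eta&\geq-\frac{C\beta}{\eta}-\frac{C\beta}{\eta^2\phi}-\frac1\beta\,\cQ\big(\alpha\nabla u-x^\top-Z\big)\\
&\geq-\frac{C\beta}{\eta}-\frac{C\beta}{\eta^2\phi}-\frac3\beta\big(\cQ(Z)+C\alpha^2H+CT\big).
\end{align*}
Adding Proposition \ref{P:interior} and \eqref{E:Lu}, we arrive at
\begin{align*}
0\geq{}&\Big(1-\frac3\beta\Big)\cQ(Z)+\Big(\alpha r-C-\frac{C\alpha^2}{\beta}\Big)H+\Big(1-\frac C\beta-\frac{C\beta^2}{\eta^2\phi}\Big)T\\
&-C\Big(\alpha^2+\frac\beta\eta+\frac{\beta}{\eta^2\phi}\Big).
\end{align*}
Fix $\alpha$ with $\alpha r\geq C+2$. For all large $\beta$, the coefficient of $H$ is at least $1$ and $C/\beta\leq1/2$. Then either $\eta^2\phi\leq2C\beta^2$, or the coefficient of $T$ is nonnegative and $H\leq C(\alpha,\beta)/\eta$. In both cases $G(x_1)\leq C(\alpha,\beta)$.

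Suppose now that $x_1\in\partial\Sigma$. By Lemma \ref{L:split}, we can choose $\xi=\mu$ or $\xi\in T\partial\Sigma$. If $\xi=\mu$, then $\phi\leq h_{\mu\mu}+C$ and we are done. Otherwise $\phi$ is the largest eigenvalue of $h|_{T\partial\Sigma}$, and $h_{\mu\mu}\leq\phi+C$. By \eqref{E:cross} we have $\nabla_\mu u=h_{\mu\mu}\ip{x}{\mu}+O(1)$. The conormal derivative at the maximum is nonnegative, so \eqref{E:N-h} and Lemma \ref{L:split} give
\[
0\leq\cot\theta\,(h_{\mu\mu}-\phi)-\alpha h_{\mu\mu}\ip{x}{\mu}+C\alpha+\beta\,\frac{\nabla_\mu\eta}{\eta}.
\]
If $\theta<\pi/2$, the last term vanishes and $\phi\leq C\alpha(1+h_{\mu\mu})$. If $\theta=\pi/2$, then $\mu=N$ and $\ip{x}{N}>0$. By \eqref{E:eta} the inequality becomes $0\leq C\alpha-c\beta$, which is false for large $\beta$.
\end{proof}

For the right angle we still have to find the cutoff functions.

\begin{lemma}
\label{L:cutoff}
Let $n=2$ and $\theta=\pi/2$. For every $x_1\in\Sigma$ there is a function $\eta$ as in Proposition \ref{P:Pogorelov} with $\eta(x_1)\geq c$.
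\end{lemma}

\begin{proof}
\textit{Step 1: strict convexity.} Consider the convex bodies which contain $B_r(0)$, have diameter at most $C$ and satisfy \eqref{E:measure}. They form a compact family, since the surface area measure is weakly continuous \cite{Schneider}. The boundary of such a body is locally the graph of a convex function of two variables whose Monge--Amp\`ere measure is at least a positive multiple of the Lebesgue measure. By Alexandrov's theorem \cite{Alexandrov} (see also \cite{Figalli}), every such function is strictly convex. So compactness gives a positive function $\omega$, depending only on the data, such that
\begin{equation}
\label{E:modulus}
\ip{y-x}{\nu(x)}\leq-\omega(t)\qquad\text{whenever }x\in\Sigma,\ y\in\hS,\ |y-x|\geq t>0 .
\end{equation}

\textit{Step 2: quadratic separation along the boundary.} Let $x_0\in\partial\Sigma$, and write $\nu_0$ and $N_0$ for the two normals at $x_0$. We claim that
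\begin{equation}
\label{E:quadratic}
\ip{x-x_0}{\nu_0}\leq-c_1|x-x_0|^2\qquad\text{for all }x\in\partial\Sigma,
\end{equation}
with $c_1\geq c$. By \eqref{E:modulus} it is enough to consider $x\in B_\rho(x_0)$, for some small $\rho\geq c$.

Let $\tau$ be the unit tangent of $\partial\Sigma$. Proposition \ref{P:normal} gives $h_{\mu\mu}\leq C$, hence $h(\tau,\tau)\geq K/h_{\mu\mu}\geq c$. Project $F\cap B_\rho(x_0)$ orthogonally to $T_{x_0}S$. The outward normal of the projected boundary curve is $\nu+O(\rho)$. The curvature vector of $\partial\Sigma$ is $-h(\tau,\tau)\nu-A_S(\tau,\tau)N$, so the projected curve has curvature at least $h(\tau,\tau)/2-C\rho\geq c$.

Let $e=x_0-\ip{x_0}{N_0}N_0$. Since $\ip{x}{\nu}\geq r$ and $\nu\perp N$ along $\partial\Sigma$, we have $\ip{e}{\nu}\geq r-C\rho\geq r/2$ on $\partial\Sigma\cap B_\rho(x_0)$. Thus a line in the direction $e$ crosses the projected curve only outwards, and at most once. In a neighborhood of $x_0$ of uniform size, the projected curve is therefore a single Lipschitz graph, and this graph is uniformly concave. Its tangent line at $x_0$ is orthogonal to $\nu_0\in T_{x_0}S$, which proves \eqref{E:quadratic}.

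\textit{Step 3: the cutoff.} On $S$ we have $-\ip{x-x_0}{N_0}\leq C_1|x-x_0|^2$, where we may take $C_1\geq c_1$. Put $t=c_1/(2C_1)$ and
\[
\eta=\delta+\ip{x-x_0}{\nu_0-tN_0}.
\]
By \eqref{E:quadratic}, $|x-x_0|^2\leq2\delta/c_1$ on $\partial\Sigma\cap\{\eta>0\}$. On this set $\ip{D\eta}{N}=-t+O(\sqrt\delta)\leq-t/2$, once $\delta$ is fixed small. Since $\eta\geq\delta/2$ on $B_{\delta/4}(x_0)$, this settles the case $\dist(x_1,\partial\Sigma)<\delta/4$. In the remaining case take $\eta=\omega(\delta/4)+\ip{x-x_1}{\nu(x_1)}$, which is nonpositive on $\partial\Sigma$ by \eqref{E:modulus}.
\end{proof}

\begin{theorem}
\label{T:compact}
Assume \eqref{A:angle}. Every cap solving \eqref{E:main} has its principal curvatures between $c$ and $C$. If $(\Omega_k,f_k)\to(\Omega,f)$ smoothly, with common positive bounds for $f_k$, then any sequence of solutions $\Sigma_k$ subconverges smoothly to a cap solving \eqref{E:main}.
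\end{theorem}

\begin{proof}
Apply Proposition \ref{P:Pogorelov} at a point where $\lambda_{\max}=M$, using Lemma \ref{L:cutoff} if $\theta=\pi/2$. With Proposition \ref{P:normal} we get $M\leq C(1+M)^{(n-1)/n}$. So $M\leq C$, and the lower bound follows from $K\geq c$.

By the formulas for $k$ and $\bar k$ in the proof of Lemma \ref{L:boundary}, the curvature of $\partial\Sigma$ is bounded as well. Near a boundary point, take coordinates in which $\overline\Omega=\{y_n\geq0\}$ and $\partial_{n+1}=\pm\bnu$ at the point. Then $\Sigma$ is a graph $y_{n+1}=v(y_1,\dots,y_n)$ over a half-ball of uniform radius, with bounded $C^2$ norm. For the right choice of sign, $v$ solves
\[
\log\det\big(D^2v+a(y,v,Dv)\big)=b(y,v,Dv),\qquad g(y,v,Dv)=0\ \text{ on }\{y_n=0\},
\]
with smooth $a$, $b$ and $g$. The equation is concave in $D^2v$ and uniformly elliptic along $v$. The boundary condition is uniformly oblique, since its linearization has the leading term $\nabla_\mu$, as in \eqref{E:Jacobi}. For such problems a $C^2$ bound implies a local $C^{2,\gamma}$ bound. This is the Evans--Krylov theorem in the interior \cite[Chapter 17]{Gilbarg-Trudinger}, and the theorem of Lieberman--Trudinger \cite{Lieberman-Trudinger} at the boundary. Schauder estimates then bound all higher derivatives.

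By Proposition \ref{P:size}, $\partial\hS_k$ is a uniformly Lipschitz radial graph. So the local pieces of $\Sigma_k$ and $F_k$ just described fill a neighborhood of uniform size in $\partial\hS_k$, and no second sheet can approach them. A subsequence therefore converges smoothly, with multiplicity one, to a cap.
\end{proof}

\section{A model problem in the ball}
\label{S:ball}

In this section $\Omega=\B$ is the unit ball, $0<\theta\leq\pi/2$, and $u=\ip{x}{\nu}$ is measured from its center. Then $u=-\cos\theta$ along $\partial\Sigma$, and $\mu$ is a principal direction by \eqref{E:cross}. For $\rho>0$ and $z\in\R^{n+1}$ with
\begin{equation}
\label{E:center}
|z|^2=1+2\rho\cos\theta+\rho^2,
\end{equation}
the spherical disk $\Sigma_z:=\overline\B\cap\partial B_\rho(z)$ is a cap with $K=\rho^{-n}$.

\begin{lemma}
\label{L:position}
Every cap satisfies $\hS\subset\overline\B$, and $u<0$ in the interior of $\Sigma$. If $a$ is the point of $\hS$ nearest to the origin, then $a\neq0$, $|a|\geq\cos\theta$ and $a/|a|\in F$.
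\end{lemma}

\begin{proof}
Let $y\in\hS\setminus F$. By Lemma \ref{L:nearest}, $y=tp$ with $t<1$, where $p\in F$ is nearest to $y$. If $t<0$, every other point of $F$ is closer to $y$. If $t=0$, the points of $\partial F$ are nearest points too. Both are impossible, so $0<t<1$. If $y\in\Sigma$, then $\ip{p-y}{\nu(y)}<0$, which means $u(y)<0$.

At an interior critical point of $u$ we have $x^\top=0$ and $\nabla^2u=h-uh^2>0$. Hence the maximum of $u$ is its boundary value $-\cos\theta$. Finally, $a$ is an interior point of $\Sigma$ with $u(a)=-|a|$.
\end{proof}

The next lemma is of a known type; see \cite{Ghomi-Xiong,Wang-Xia} for the right angle. We include a short proof based on the Minkowski formulas of Wang--Xia \cite{Wang-Xia} and Weng--Xia \cite{Weng-Xia}.

\begin{lemma}
\label{L:rigidity}
A cap with $K\equiv\rho^{-n}$ is one of the $\Sigma_z$.
\end{lemma}

\begin{proof}
Let $e=a/|a|$, with $a$ as in Lemma \ref{L:position}. Define
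\begin{gather*}
X=\ip{x}{e}x-\tfrac12(1+|x|^2)e,\qquad Y=X^\top+\cos\theta\big(\ip{\nu}{e}x^\top-ue^\top\big),\\
v_1=\ip{x+\cos\theta\,\nu}{e},\qquad v_2=\ip{X}{\nu}.
\end{gather*}
Since $\ip{x}{e}\geq|a|\geq\cos\theta$ on $\hS$, we have $v_1\geq0$. Since $e\in\hS$, we have $\ip{e}{\nu}\leq u$, and so $v_2\geq-\frac12u|x-e|^2>0$ in the interior of $\Sigma$.

The symmetric part of $DX$ is $\ip{x}{e}I$. A direct computation then shows that, for any symmetric tensor $\Pi$ commuting with $h$,
\[
\Pi^{ij}\nabla_iY_j=v_1\Tr\Pi-v_2\Tr(\Pi h).
\]
Along $\partial\Sigma$ we have $x=N$, and \eqref{E:frames} gives $\ip{Y}{\mu}=0$. The identity tensor and $h^{-1}$ are divergence free, the latter because $K$ is constant, and both have $\mu$ as an eigenvector. Integration yields
\[
n\int_\Sigma v_1=\int_\Sigma Hv_2,\qquad \int_\Sigma Tv_1=n\int_\Sigma v_2 .
\]
Consequently
\[
\int_\Sigma(T-n\rho)\,v_1+(\rho H-n)\,v_2=0 .
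\]
Both brackets are nonnegative by the arithmetic--geometric mean inequality. So $\rho H\equiv n$, and $\Sigma$ is umbilic. The angle condition gives \eqref{E:center}.
\end{proof}

\begin{proposition}
\label{P:model}
Let $J$ be a skew-symmetric matrix, and suppose that $f(x,\nu)=\rho^{-n}e^{\ip{Jx}{\nu}}$ for $x\in\overline\B$. The solutions of \eqref{E:main} are exactly the caps $\Sigma_z$ with $Jz=0$. For these,
\[
\ker\cJ=\{\ip{x}{v}:\ v\perp z,\ Jv=0\}.
\]
\end{proposition}

\begin{proof}
Let $\psi=\ip{Jx}{\nu}$. The field $Jx$ is divergence free and tangent to $F$, so $\int_\Sigma\psi=0$. The tensor $\Pi=Kh^{-1}$ is divergence free, the field $J\nu$ is tangent to $\Sigma$, and $\Pi^{ij}\nabla_i(J\nu)_j=0$ by skew-symmetry. Hence
\[
\Div\big((u+\cos\theta)\,\Pi J\nu\big)=K\ip{x}{J\nu}=-K\psi ,
\]
and $\int_\Sigma K\psi=0$. For a solution, we conclude that $\int_\Sigma(e^\psi-1)\psi=0$. Thus $\psi\equiv0$, and $\Sigma=\Sigma_z$ by Lemma \ref{L:rigidity}. On $\Sigma_z$ we have $\psi=\ip{x}{Jz}/\rho$, which vanishes identically if and only if $Jz=0$.

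On such a cap, $\cJ\varphi=0$ means
\[
L\varphi+\partial\varphi=0,\qquad\nabla_\mu\varphi=q\varphi,
\]
where $L=-\rho\Delta-n/\rho$, $\partial=\ip{Jx}{\nabla\,\cdot\,}$, and $q>0$ is a constant. Under this boundary condition $L$ is symmetric. The operator $\partial$ is skew, commutes with $L$ and preserves the boundary condition. So $\int L\varphi\,\partial\varphi=0$, and it follows that $\partial\varphi=0$ and $L\varphi=0$.

Expand $\varphi$ in spherical harmonics about the axis $\R z$, and let $s$ be the polar angle on $\Sigma_z$. It ranges over $[0,s_0]$, where $\cos s_0=(\rho+\cos\theta)/|z|>0$. In degree $0$ the regular solution of $L\varphi=0$ is $\cos s$, which violates the boundary condition because $q>0$. In degree $1$, the rotations of $\B$ give the solutions $\ip{x}{v}$ with $v\perp z$. Their radial part $\sin s$ is positive, so $0$ is the lowest eigenvalue in degree $1$, and all eigenvalues in higher degrees are positive. Therefore $\varphi=\ip{x}{v}$ with $v\perp z$, and $\partial\varphi=0$ if and only if $Jv=0$.
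\end{proof}

\begin{proof}[Proof of Theorem \ref{T:odd}]
Since $n+1$ is even, there is an invertible skew-symmetric matrix $J$. Let $\chi$ be a smooth compactly supported function equal to $1$ on $\overline\B$, and take $f=\exp(\epsilon\chi(x)\ip{Jx}{\nu})$ with $\epsilon>0$ small. By Proposition \ref{P:model} and \eqref{E:center}, there is no solution.
\end{proof}

\section{Degree and existence}
\label{S:degree}

We now count solutions with signs. The method is that of White \cite{White}; see also \cite{Rosenberg-Smith} and \cite{MNS}. Our linearized problem is not self-adjoint and comes from a nonlinear boundary condition, so we give the argument.

Fix $\gamma\in(0,1)$ and regard \eqref{E:Jacobi} as an operator
\[
\cJ:\mathcal X=C^{2,\gamma}(\Sigma)\to\mathcal Y=C^\gamma(\Sigma)\times C^{1,\gamma}(\partial\Sigma).
\]
For all large $\kappa$, the operator $\cJ^\kappa\varphi=\cJ\varphi+(\kappa\varphi,0)$ is an isomorphism by the maximum principle and Schauder theory \cite[Chapter 6]{Gilbarg-Trudinger}. Thus $\cJ(\cJ^\kappa)^{-1}$ is a compact perturbation of the identity, and $\cJ$ is Fredholm of index $0$. If $\Sigma$ is nondegenerate, let $\sgn\Sigma=\pm1$ be the Leray--Schauder degree of $\cJ(\cJ^\kappa)^{-1}$. By homotopy invariance, it does not depend on $\kappa$ and is unchanged by small deformations.

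\begin{proposition}
\label{P:degree}
Assume \eqref{A:angle}. Let $(\Omega_s,f_s)$, $0\leq s\leq1$, be a smooth family of data with $0\in\Omega_s$ and common positive bounds for $f_s$. Suppose that all solutions for $s=0$ and $s=1$ are nondegenerate. Then these solutions are finite in number, and
\[
\sum_{s=0}\sgn\Sigma=\sum_{s=1}\sgn\Sigma .
\]
If \eqref{A:inside} holds for every $s$, the same is true when we count only the caps with $\Sigma\setminus\partial\Sigma\subset\Omega_s$.
\end{proposition}

\begin{proof}
\textit{Step 1: the space of solutions.} Choose a smooth family of diffeomorphisms $\Theta_s$ of $\R^{n+1}$ with $\Theta_s(\B)=\Omega_s$. Given a solution $\Sigma$ at $s_0$, take a vector field which is tangent to $\partial\B$ and transverse to $\Theta_{s_0}^{-1}(\Sigma)$. We move each point of $\Theta_{s_0}^{-1}(\Sigma)$ along this field for a small time $\varphi\in\mathcal X$, and then apply $\Theta_s$. This parametrizes all nearby hypersurfaces with boundary on $\partial\Omega_s$. In this chart, the equation and the angle condition define a smooth map into $\mathcal Y$. Its derivative in $\varphi$ is $\cJ$, composed with multiplication by a nowhere vanishing function. In particular, nondegenerate solutions are isolated, and the finiteness follows from Theorem \ref{T:compact}.

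Since $\cJ^\kappa$ is onto, the cokernel of $\cJ$ is spanned by pairs $(\varphi,0)$ with $\varphi\in\mathcal X$. By approximation, it is spanned by pairs $(g|_\Sigma,0)$ with $g\in C_c^\infty(\R^{n+1})$. This spanning property is open. By Theorem \ref{T:compact}, finitely many functions $g_1,\dots,g_m$ work for all solutions of
\[
K=f_s\exp\Big(\sum_jb_jg_j\Big),\qquad 0\leq s\leq1,\quad b\in\R^m\text{ small}.
\]
By the implicit function theorem, the triples $(s,b,\Sigma)$ form a manifold of dimension $m+1$, with boundary at $s=0,1$. The transition maps are smooth, because elliptic regularity gives the same manifold in every $C^{k,\gamma}$.

By Sard's theorem, we can choose a small regular value $b$ of the projection to $\R^m$. Its preimage is a compact $1$-manifold. For small $b$, its boundary points correspond bijectively to the original solutions at $s=0,1$, with the same signs.

\textit{Step 2: the signs along an arc.} Let $t\mapsto(s(t),\Sigma_t)$ be a regular parametrization of an arc in this $1$-manifold. We identify all $\Sigma_t$ with one disk by a smooth family of diffeomorphisms. Let $\varphi_t$ be the normal speed of $\Sigma_t$ relative to the motion given by $\Theta_{s(t)}$. Differentiating the equations gives
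\[
s'(t)\,v_t+\cJ_t\varphi_t=0,
\]
where $v_t\in\mathcal Y$ is their derivative in $s$ when $\Sigma_t$ is carried along by $\Theta_s$. Since $b$ is a regular value, the map $(\sigma,\varphi)\mapsto\sigma v_t+\cJ_t\varphi$ is onto, and its kernel is spanned by $(s',\varphi_t)$. Hence
\[
\mathcal A_t(\sigma,\varphi)=\Big(\sigma s'+\int\varphi\varphi_t,\ \ \sigma v_t+\cJ_t\varphi\Big)
\]
is a continuous family of isomorphisms $\R\times\mathcal X\to\R\times\mathcal Y$. For a fixed large $\kappa$, it differs from $\mathrm{id}\oplus\cJ_t^\kappa$ by a compact operator. The Leray--Schauder degree of $\mathcal A_t(\mathrm{id}\oplus\cJ_t^\kappa)^{-1}$ is therefore constant along the arc.

At an endpoint, $\cJ_t$ is invertible and $s'\neq0$. Replace $(v_t,\varphi_t)$ by $(\epsilon v_t,\epsilon\varphi_t)$ with $0\leq\epsilon\leq1$. An element of the kernel must satisfy $\varphi=\epsilon\sigma\varphi_t/s'$ and $\sigma\big((s')^2+\epsilon^2\int\varphi_t^2\big)=0$, so the operator stays invertible. Taking $\epsilon=0$, we see that the constant degree equals $\operatorname{sign}(s')\sgn\Sigma_t$. Thus the two ends of an arc have equal signs if they lie over different values of $s$, and opposite signs otherwise. This proves the formula.

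\textit{Step 3: caps inside the domain.} The condition $\Sigma\setminus\partial\Sigma\subset\Omega_s$ is open, since $\Sigma$ is transverse to the barrier along $\partial\Sigma$. It is also closed among solutions when \eqref{A:inside} holds. Indeed, suppose that a limit $\hS\subset\overline\Omega_s$ touches the barrier at an interior point $p$ of $\Sigma$. Then $\nu=N$ and $h\geq A_S$ at $p$, so $K\geq K_S$ there. This contradicts \eqref{A:inside}, which persists for small $b$. We may therefore restrict the count to the components on which the condition holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume $0\in\Omega$. Suppose first that $n$ is even. Choose a skew-symmetric $J$ with one-dimensional kernel, take $\chi$ as in the proof of Theorem \ref{T:odd}, and put
\[
f_0=\rho^{-n}\exp\big(\chi(x)\ip{Jx}{\nu}\big).
\]
By Proposition \ref{P:model}, the problem for $(\B,f_0)$ has exactly two solutions $\Sigma_{\pm z}$. Both are nondegenerate and properly embedded in $\overline\B$. The isometry $x\mapsto-x$ preserves $\B$ and $f_0$ and exchanges the two solutions. So they have the same sign, and the sum of the signs is $\pm2$.

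We deform $\B$ to $\Omega$ through Minkowski combinations, keeping $f_0$ fixed, and then deform $f_0$ linearly to $f$. All the intermediate barriers are smooth and positively curved. If $f$ satisfies \eqref{A:inside}, then for $\rho$ large \eqref{A:inside} holds along the whole path.

If $(\Omega,f)$ has a degenerate solution in the class under consideration, there is nothing to prove. Otherwise Proposition \ref{P:degree} shows that the signs of the solutions in this class add up to $\pm2$. Hence there are at least two of them.

Finally, let $n$ be odd and let the data be invariant under the reflection $R$ in $e_1^\perp$. Choose $J$ whose kernel is spanned by $e_1$ and a vector $E\perp e_1$. Then $J$ commutes with $R$, and the whole path above is $R$-invariant. The proof of Proposition \ref{P:degree} applies without change to $R$-invariant caps, when all functions and vector fields in it are taken $R$-invariant and $\Theta_s$ commutes with $R$. By Proposition \ref{P:model}, the invariant solutions for $(\B,f_0)$ are the two caps $\Sigma_{\pm z}$ with $z\parallel E$. For these, $\ker\cJ$ is spanned by $\ip{x}{e_1}$, which is odd under $R$. So they are nondegenerate in the invariant class, and they are again exchanged by $x\mapsto-x$. We conclude as before.
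\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov}
A.~D. Alexandrov.
\newblock Smoothness of the convex surface of bounded Gaussian curvature.
\newblock {\em C. R. (Doklady) Acad. Sci. URSS}, 36:195--199, 1942.

\bibitem{Cheng}
D.~R. Cheng.
\newblock Existence of free boundary disks with constant mean curvature in $\R^3$.
\newblock {\em Adv. Math.}, 457, 2024.

\bibitem{Cheng-Yau}
S.-Y. Cheng and S.-T. Yau.
\newblock On the regularity of the solution of the $n$-dimensional Minkowski problem.
\newblock {\em Comm. Pure Appl. Math.}, 29:495--516, 1976.

\bibitem{Edelen}
N.~Edelen.
\newblock Convexity estimates for mean curvature flow with free boundary.
\newblock {\em Adv. Math.}, 294:1--36, 2016.

\bibitem{Figalli}
A.~Figalli.
\newblock {\em The Monge--Amp\`ere equation and its applications}.
\newblock European Mathematical Society, Z\"urich, 2017.

\bibitem{Ghomi-Xiong}
M.~Ghomi and C.~Xiong.
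\newblock Nonnegatively curved hypersurfaces with free boundary on a sphere.
\newblock {\em Calc. Var. Partial Differential Equations}, 58:Art. 94, 2019.

\bibitem{Gilbarg-Trudinger}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, Berlin, 2001.

\bibitem{Gruter-Jost}
M.~Gr\"uter and J.~Jost.
\newblock On embedded minimal disks in convex bodies.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 3:345--390, 1986.

\bibitem{Guan-Guan}
B.~Guan and P.~Guan.
\newblock Convex hypersurfaces of prescribed curvatures.
\newblock {\em Ann. of Math. (2)}, 156:655--673, 2002.

\bibitem{Hirsch-Li}
S.~Hirsch and M.~M. Li.
\newblock Contracting convex surfaces by mean curvature flow with free boundary on convex barriers.
\newblock arXiv preprint, January 2020.

\bibitem{Huisken-Sinestrari}
G.~Huisken and C.~Sinestrari.
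\newblock Convexity estimates for mean curvature flow and singularities of mean convex surfaces.
\newblock {\em Acta Math.}, 183:45--70, 1999.

\bibitem{JTX}
F.~Jiang, N.~S. Trudinger, and N.~Xiang.
\newblock On the Neumann problem for Monge--Amp\`ere type equations.
\newblock {\em Canad. J. Math.}, 68:1334--1361, 2016.

\bibitem{Li-Zhou-Zhu}
C.~Li, X.~Zhou, and J.~J. Zhu.
\newblock Min-max theory for capillary surfaces.
\newblock {\em J. Reine Angew. Math.}, 818, 2025.

\bibitem{Lieberman-Trudinger}
G.~M. Lieberman and N.~S. Trudinger.
\newblock Nonlinear oblique boundary value problems for nonlinear elliptic equations.
\newblock {\em Trans. Amer. Math. Soc.}, 295:509--546, 1986.

\bibitem{LTU}
P.-L. Lions, N.~S. Trudinger, and J.~Urbas.
\newblock The Neumann problem for equations of Monge--Amp\`ere type.
\newblock {\em Comm. Pure Appl. Math.}, 39:539--563, 1986.

\bibitem{Luo-Wei-Zhou}
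T.~Luo, Y.~Wei, and R.~Zhou.
\newblock Free boundary flows by powers of the Gauss curvature in the unit ball.
\newblock arXiv:2607.26923.

\bibitem{Ma-Qiu}
X.-N. Ma and G.~Qiu.
\newblock The Neumann problem for Hessian equations.
\newblock {\em Comm. Math. Phys.}, 366:1--28, 2019.

\bibitem{MNS}
D.~Maximo, I.~Nunes, and G.~Smith.
\newblock Free boundary minimal annuli in convex three-manifolds.
\newblock {\em J. Differential Geom.}, 106:139--186, 2017.

\bibitem{MWW}
X.~Mei, G.~Wang, and L.~Weng.
\newblock The capillary Minkowski problem.
\newblock {\em Adv. Math.}, 469, 2025.

\bibitem{Mei-Weng}
X.~Mei and L.~Weng.
\newblock A capillary logarithmic Gauss curvature flow and the capillary Minkowski problem.
\newblock arXiv:2611.12455.

\bibitem{Pogorelov}
A.~V. Pogorelov.
\newblock {\em The Minkowski multidimensional problem}.
\newblock V. H. Winston \& Sons, Washington, 1978.

\bibitem{Rosenberg-Smith}
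H.~Rosenberg and G.~Smith.
\newblock Degree theory of immersed hypersurfaces.
\newblock {\em Mem. Amer. Math. Soc.}, 265(1290), 2020.

\bibitem{Schneider}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, second edition, 2014.

\bibitem{Schnurer-Schwetlick}
O.~C. Schn\"urer and H.~R. Schwetlick.
\newblock Translating solutions for Gauss curvature flows with Neumann boundary conditions.
\newblock arXiv:math/0302345.

\bibitem{Struwe}
M.~Struwe.
\newblock The existence of surfaces of constant mean curvature with free boundaries.
\newblock {\em Acta Math.}, 160:19--64, 1988.

\bibitem{Urbas}
J.~Urbas.
\newblock Oblique boundary value problems for equations of Monge--Amp\`ere type.
\newblock {\em Calc. Var. Partial Differential Equations}, 7:19--39, 1998.

\bibitem{Wang-Xia}
G.~Wang and C.~Xia.
\newblock Uniqueness of stable capillary hypersurfaces in a ball.
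\newblock {\em Math. Ann.}, 374:1845--1882, 2019.

\bibitem{Weng-Xia}
L.~Weng and C.~Xia.
\newblock Alexandrov--Fenchel inequality for convex hypersurfaces with capillary boundary in a ball.
\newblock {\em Trans. Amer. Math. Soc.}, 375:8851--8883, 2022.

\bibitem{White}
B.~White.
\newblock The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional.
\newblock {\em Indiana Univ. Math. J.}, 36:567--602, 1987.

\bibitem{Xiao}
L.~Xiao.
\newblock Neumann boundary value problem for general curvature flow with forcing term.
\newblock arXiv:1606.01580.

\end{thebibliography}

\end{document}
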